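\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Stationary tail of a multidimensional SRBM:\\ power laws and the critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A semimartingale reflecting Brownian motion (SRBM) in the orthant has Gaussian input and constant coefficients, and its stationary tail has been studied on the exponential scale. We prove two results showing that this scale can be the wrong one. First, for every $p>0$ we construct a positive recurrent SRBM in four dimensions whose stationary tail is $x^{-p+o(1)}$. In particular, the stationary mean can be infinite. Four is the smallest dimension in which this can happen, because known results give exponential tails in dimensions up to three. Second, we show that power tails do not require degenerate data. In every dimension $d\ge5$ there is an open set of drift vectors and reflection matrices, the latter all $\cP$ matrices, for which the SRBM is positive recurrent and has tail $x^{-p+o(1)}$ whatever its covariance matrix. Here $p=\log|\lambda_2|/\log\lambda_1-2$, where $\lambda_1$ and $\lambda_2$ are the two multipliers of a fluid path that spirals outward and repels its neighbors.
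\end{abstract}

\section{Introduction}
\label{sec:intro}

Semimartingale reflecting Brownian motions (SRBMs) describe queueing networks in heavy traffic, and their stationary distributions are used to estimate long-run congestion. A $d$-dimensional SRBM $Z$ takes values in $\RR^d_+$ and satisfies
\begin{equation}
\label{eq:srbm}
Z(t)=Z(0)+\mu t+B(t)+RY(t),\qquad t\ge0 .
\end{equation}
Here $B$ is a driftless Brownian motion with a nonsingular covariance matrix $\Sigma$, and $Y_i$ is a nondecreasing process that grows only when $Z_i=0$. The triple $(\Sigma,\mu,R)$ is called the data. We write $Z(\infty)$ for a random vector with the stationary distribution. This distribution is seldom explicit, so much of the literature concerns its tail.

In two dimensions the tail is well understood. Avram, Dai and Hasenbein \cite{ADH} solved the variational problem for its exponential decay rate. Dai and Miyazawa obtained exact asymptotics for the marginal distributions \cite{DM11} and then for the boundary measures \cite{DM13}. Their asymptotics have the form $bx^\kappa e^{-\tau x}$ with $\tau>0$. In higher dimensions, large deviations principles are proved for certain reflection matrices in \cite{DR,Maj}, and Miyazawa and Kobayashi \cite{MK} made conjectures on the decay rates of a general stable SRBM. All this work is on the exponential scale. That choice is supported by a theorem of Budhiraja and Lee \cite{BL}: $Z(\infty)$ has an exponential moment if every fluid path, that is, every solution of (\ref{eq:srbm}) with $B=0$, tends to the origin. See also Sarantsev \cite{Sar}. This fluid condition implies positive recurrence \cite{DW}, but Bramson \cite{Bra} showed by a six-dimensional example that it is not necessary. One is left with a basic question. Does positive recurrence by itself force the stationary tail to decay exponentially?

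The answer is yes if and only if $d\le3$. The positive part follows from known results (Theorem \ref{thm:low}). Our first result, Theorem \ref{thm:four}, gives for every $p>0$ a positive recurrent SRBM in $\RR^4_+$ with
\begin{equation}
\label{eq:power}
\lim_{x\to\infty}\frac{\log\PP(|Z(\infty)|>x)}{\log x}=-p .
\end{equation}
The drift and the reflection matrix are fixed and have integer entries, and $p$ is set by one entry of $\Sigma$. In this example one coordinate grows linearly for as long as a planar Brownian motion stays in a wedge. To our knowledge, no SRBM without a stationary exponential moment was known before.

The four-dimensional example needs two effective drifts to vanish exactly, and its reflection matrix is not a $\cP$ matrix. Our second result, Theorem \ref{thm:open}, removes both features. For $d\ge5$, (\ref{eq:power}) holds on an open set of data in which $R$ is a $\cP$ matrix and $\Sigma$ is arbitrary. The mechanism is different. One fluid path runs around a cycle of faces and is magnified by a factor $\lambda_1>1$ on each turn. Small deviations from it are multiplied by a factor $\lambda_2$ with $|\lambda_2|>\lambda_1^2$, and paths that miss the cycle drain. The noise holds the SRBM near the cycle for $n$ turns with probability about $(\lambda_1/|\lambda_2|)^n$. The process then spends a time of order $\lambda_1^n$ at a distance of order $\lambda_1^n$. This leads to
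\begin{equation}
\label{eq:p}
p=\frac{\log|\lambda_2|}{\log\lambda_1}-2 ,
\end{equation}
an exponent that does not depend on $\Sigma$.

Several ingredients have earlier sources. Bramson, Dai and Harrison \cite{BDH} used Brownian hitting times along degenerate divergent fluid paths, in their case to rule out positive recurrence. Power estimates are known for reflected random walks with zero drift \cite{AIM,MP}, and random choices between fluid paths appear in the classification of walks in $\mathbb Z^4_+$ \cite{IM}. Our second example couples two familiar blocks. One is the three-dimensional spiral of Bernard and El Kharroubi \cite{BE}. The other is a $2\times2$ matrix of the kind Mandelbaum used to show that the Skorohod problem can have several solutions; see \cite{Bass}. The estimates near the cycle are analogous to those for the exit of a diffusion from an unstable equilibrium \cite{BP,Kif}.

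The paper has five sections. Section \ref{sec:prelim} recalls the facts we need and states two criteria, one for upper and one for lower bounds on the tail. Section \ref{sec:four} treats the four-dimensional example, and Section \ref{sec:open} the open set of data. Section \ref{sec:cons} draws some consequences and lists what we have not proved. The two criteria are proved in the appendix.

\medskip
\noindent{\bf Notation:} Vectors are columns, although we write them as rows. We let $|\cdot|$ be the maximum norm and $e_i$ the $i$th unit vector. A dot denotes a time derivative, and $\Delta$ an increment over the time interval under discussion. The symbols $\PP_z$ and $\EE_z$ refer to $Z(0)=z$. The letters $c$ and $C$ are positive constants that may change from line to line. A matrix is a $\cP$ matrix if all its principal minors are positive. It is completely-$\cS$ if each principal submatrix maps some positive vector to a positive vector. Every $\cP$ matrix is completely-$\cS$.

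\section{Fluid paths and two tail criteria}
\label{sec:prelim}

We always assume that $\Sigma$ is nonsingular and $R$ is completely-$\cS$. Then the SRBM exists, is unique in law, is a strong Markov Feller process, and spends zero Lebesgue time on the boundary \cite{TW}. It has at most one stationary distribution; see \cite{DH}. As in \cite{BDH}, it is called \emph{positive recurrent} if, from every starting point, the expected time to hit any open neighborhood of the origin is finite.

Let $b$ be a continuous function with $b(0)=0$. A pair $(z,y)$ of continuous functions is a \emph{solution with noise $b$} if
\[
z(t)=z(0)+\mu t+b(t)+Ry(t)\in\RR^d_+,\qquad t\ge0,
\]
where $y(0)=0$ and each $y_i$ is nondecreasing and grows only when $z_i=0$. A \emph{fluid path} is a solution with $b=0$. For $x>0$, the pair $(z(x\,\cdot)/x,\,y(x\,\cdot)/x)$ is a solution with noise $b(x\,\cdot)/x$. We refer to this as scaling. Every solution obeys the oscillation inequality (see \cite{BE} and \cite[Theorem 5.1]{Wil})
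\begin{equation}
\label{eq:osc}
|z(v)-z(u)|+|y(v)-y(u)|\le C\Big(v-u+\sup_{u\le u'\le v}|b(u')-b(u)|\Big),\qquad u\le v .
\end{equation}
One constant serves for all data $(\mu',R')$ near $(\mu,R)$, as is seen by moving $(R'-R)y$ into the noise. Fluid paths are therefore Lipschitz, and $\dot z_i=0$ almost everywhere on $\{z_i=0\}$.

We first record the known situation in low dimensions.

\begin{theorem}[\cite{BDH,BL}]
\label{thm:low}
If $d\le3$ and the SRBM is positive recurrent, then $\EE e^{\theta|Z(\infty)|}<\infty$ for some $\theta>0$.
\end{theorem}

Indeed, Bramson, Dai and Harrison \cite{BDH} proved that for $d=3$ positive recurrence holds if and only if every fluid path tends to the origin. The theorem of \cite{BL} quoted in the introduction then applies. Smaller $d$ reduces to $d=3$ by adding independent coordinates with negative drift.

The following compactness lemma lets us pass from fluid paths to nearby solutions.

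\begin{lemma}
\label{lem:compact}
Let $K\subset\RR^d_+$ be compact and let $O\subset\RR_+\times\RR^d_+$ be relatively open. Suppose that the graph of every $(\mu,R)$-fluid path starting in $K$ meets $O$. Then there are $T,\delta>0$ with the following property. The graph of a solution meets $O$ by time $T$ whenever its data are within $\delta$ of $(\mu,R)$, its starting point is within $\delta$ of $K$, and $|b|\le\delta$ on $[0,T]$.
\end{lemma}

\begin{proof}
Otherwise take a counterexample for $T=n$ and $\delta=1/n$. By (\ref{eq:osc}) a subsequence of these pairs $(z,y)$ converges locally uniformly. The limit is a fluid path, because a regulator $y_i$ is eventually constant on any compact interval where the limit of $z_i$ is positive. Its graph meets the open set $O$, which is a contradiction.
\end{proof}

We control the noise through the event
\[
G_t=\big\{|B(v)-B(u)|\le(1+v-u)^{1/2}\log t\ \text{ for all }0\le u\le v\le t\big\}.
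\]
A union bound over intervals with integer endpoints gives $\PP(G_t^c)\le Ct^2e^{-c\log^2t}$, which is smaller than any power of $t$. By (\ref{eq:osc}),
\begin{equation}
\label{eq:growth}
|Z(u)|\le C\big(|Z(0)|+u+\log^2t\big)\quad\text{for }u\le t,\text{ on }G_t .
\end{equation}

The next two lemmas turn estimates on single excursions into estimates on $Z(\infty)$. Their proofs are in Appendix \ref{app}.

\begin{lemma}
\label{lem:upper}
Let $s>1$ and $0<\eta<1$. Suppose that, for all large $t$ and all $z$ with $|z|\le t^\eta$,
\begin{equation}
\label{eq:crit}
\PP_z\big(|Z(u)|>t^{\eta^2/2}\text{ for all }u\in[t^\eta,t]\big)\le t^{-s}.
\end{equation}
Then the SRBM is positive recurrent, it has a stationary distribution, and $\EE|Z(\infty)|^r<\infty$ for $0<r<s-1$.
\end{lemma}

\begin{lemma}
\label{lem:lower}
Suppose that a stationary distribution exists. Let $K$ be compact with nonempty interior, let $u_0>0$, and let $\tau_K=\inf\{u\ge u_0;\ Z(u)\in K\}$. Then there is $c>0$ such that, for every Borel set $\Lambda$,
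\[
\PP(Z(\infty)\in\Lambda)\ge c\,\inf_{z\in K}\EE_z\int_{u_0}^{\tau_K}1(Z(u)\in\Lambda)\,du .
\]
\end{lemma}

\section{Power tails in four dimensions}
\label{sec:four}

Fix $p>0$, put $\beta=\pi/(2p+2)$, and let
\begin{equation}
\label{eq:data4}
\mu=-\begin{pmatrix}1\\1\\1\\1\end{pmatrix},\quad
\Sigma=\begin{pmatrix}2&1-\cos\beta&1&0\\1-\cos\beta&2&1&0\\1&1&1&0\\0&0&0&1\end{pmatrix},\quad
R=\begin{pmatrix}1&0&1&0\\0&1&1&0\\2&2&1&-4\\0&0&2&1\end{pmatrix}.
\end{equation}
The restrictions of the vector $(1,1,1,1/5)$ show that $R$ is completely-$\cS$.

\begin{theorem}
\label{thm:four}
The SRBM with data (\ref{eq:data4}) is positive recurrent. There is $c>0$ such that, as $x\to\infty$,
\[
cx^{-p}\le\PP(Z_4(\infty)>x)\le\PP(|Z(\infty)|>x)\le x^{-p+o(1)} .
\]
For $r>0$, the moment $\EE|Z(\infty)|^r$ is finite if and only if $r<p$.
\end{theorem}

Adding independent coordinates gives the same statement in every dimension $d\ge4$.

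Before the proof, we describe the process. Put $U_i=Z_i-Z_3$ and $W_i=B_i-B_3$ for $i=1,2$. Then
\begin{equation}
\label{eq:U}
\Delta U_i=\Delta W_i-\Delta Y_i-2\Delta Y_{3-i}+4\Delta Y_4 .
\end{equation}
The processes $W_1$ and $W_2$ are standard Brownian motions with correlation $-\cos\beta$, and $W=(W_1,W_2)$ is independent of $(B_3,B_4)$. In particular $\Sigma$ is nonsingular. While $U_1$, $U_2$ and $Z_4$ are positive, only $Y_3$ acts. Then $U$ moves like $W$, and $Z_4$ grows at unit rate. Once $U$ is well outside the quadrant, $Y_1$ and $Y_2$ lift $Z_3$ off the boundary, and $Z_4$ drains. After that $Y_4$ brings $Z_3$ back.

A linear map turns $W$ into a standard planar Brownian motion and the quadrant into a wedge of angle $\beta$. The exit time from such a wedge has a tail of order $t^{-\pi/(2\beta)}$ \cite{BS,Spi}. By Brownian scaling, for $a>0$ and $t\ge a^2$,
\begin{equation}
\label{eq:wedge}
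c\,(a^2/t)^{p+1}\le\PP\big(W_1(v)>-a,\ W_2(v)>-a\text{ for all }v\le t\big)\le C\,(a^2/t)^{p+1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We first verify (\ref{eq:crit}). Fix a small $\eta>0$, let $t$ be large, and let $|Z(0)|\le t^\eta$. We work on $G_t$, where
\[
|B(v)-B(u)|\le(v-u)/100+\ell\quad\text{for }0\le u\le v\le t,\qquad \ell=26\log^2t .
\]
Put $t_0=4t^\eta$. By (\ref{eq:growth}), $|Z(u)|\le Cu$ on $[t_0,t]$. Let $\sigma$ be the first zero of $Z_4$ in $[t_0,\infty)$.

\emph{Step 1: if $\sigma$ is not too late, the process returns.} Suppose $\sigma\le t$. On any interval $[u,\sigma]$ we have
\[
0\ge\Delta Z_4\ge\Delta B_4-(\sigma-u)+2\Delta Y_3 ,
\]
so $\Delta Y_3\le(\sigma-u)/2+|\Delta B|/2$. For $i=1,2$, let $u$ be the last zero of $Z_i$ in $[0,\sigma]$, or $u=0$ if there is none. Then $Y_i$ is constant on $[u,\sigma]$, and
\[
Z_i(\sigma)\le Z_i(u)-(\sigma-u)/4+2\ell\le2\ell .
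\]
For $u=0$ the last inequality uses $\sigma\ge t_0$.

Let $\sigma'$ be the first zero of $Z_3$ in $[\sigma,\infty)$. On $[\sigma,\sigma'\wedge t]$ the process $Y_3$ is constant. Hence $Z_1$, $Z_2$ and $Z_4$ are one-dimensional reflections with drift $-1$, and they stay below $3\ell$. On the same interval the combination $Z_3-2Z_1-2Z_2+4Z_4$ contains no regulator and has drift $-1$. Its noise is at most $9|\Delta B|$. It starts below $C\sigma$ and stays above $-12\ell$, so $\sigma'\wedge t\le C\sigma$. Thus there is $c_1\in(0,1)$ such that $\sigma\le c_1t$ implies $\sigma'<t$ and $|Z(\sigma')|\le3\ell<t^{\eta^2/2}$. On the event in (\ref{eq:crit}) we must therefore have $\sigma>c_1t$.

\emph{Step 2: if $\sigma$ is late, $Z_3$ has a late zero.} Suppose $\sigma>c_1t$, so that $Y_4$ is constant on $[t_0,c_1t]$. Let $S$ be the last zero of $Z_3$ in that interval, or $S=t_0$ if there is none. On $[S,c_1t]$ the coordinate $Z_4$ is free, so
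\[
0<Z_4(c_1t)\le CS-0.99\,(c_1t-S)+\ell .
\]
Hence $S\ge c_2t$ for some $c_2>0$. In particular $S>t_0$ and $Z_3(S)=0$.

\emph{Step 3: a late zero confines $W$.} Let $m=\min(Z_1,Z_2,Z_3)$. No regulator acts at a time in $[t_0,S]$ when $m>0$. Going back to the last zero of $m$, or to $t_0$, we find
\[
m(v)\le m(t_0)+\ell\le Ct^\eta,\qquad v\in[t_0,S].
\]
Fix such a $v$, and let $i\in\{1,2\}$ minimize $Z_i(v)$, hence also $U_i(v)$. Suppose $U_i(v)<0$, so that $Z_i(v)=m(v)$. Let $v'\le S$ be the next zero of $Z_3$. On $[v,v']$,
\[
\Delta(Z_3-2Z_i)=\Delta B_3-2\Delta B_i+(v'-v)+2\Delta Y_{3-i}\ge-3\ell .
\]
Since $Z_3-2Z_i\le0$ at time $v'$, we get $Z_3(v)\le2m(v)+3\ell$, and so $U_i(v)\ge-m(v)-3\ell$. In all cases $\min(U_1,U_2)\ge-Ct^\eta$ on $[t_0,S]$. As $Y_4$ is constant there, (\ref{eq:U}) gives
\[
W_j(v)-W_j(t_0)\ge U_j(v)-U_j(t_0)\ge-Ct^\eta,\qquad j=1,2,\quad v\in[t_0,c_2t].
\]
By (\ref{eq:wedge}), the probability in (\ref{eq:crit}) is at most $\PP(G_t^c)+Ct^{-(1-2\eta)(p+1)}$. Since $\eta$ is arbitrary, Lemma \ref{lem:upper} gives positive recurrence and finite moments of all orders $r<p$. Markov's inequality gives the upper bound on the tail.

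We next prove the lower bound. Let $K=[3,4]^2\times[0,1]\times[4,5]$, let $Z(0)\in K$, and let $x\ge5$. Consider the two events
\[
\{W_1>-1\text{ and }W_2>-1\text{ on }[0,3x]\},\qquad\{B_4(v)-2B_3(v)\ge-1-v/2\text{ for all }v\ge0\}.
\]
They are independent. The first has probability at least $cx^{-p-1}$, and the second has a fixed positive probability. Suppose both occur. Up to time $3x$, and as long as $Z_1$, $Z_2$ and $Z_4$ have not vanished, we have $Z_i\ge U_i\ge1$ for $i=1,2$, and
\[
Z_4(v)\ge Z_4(v)-2Z_3(v)\ge2+v+B_4(v)-2B_3(v)\ge1+v/2 .
\]
So these three coordinates do not vanish on $[0,3x]$. The process is outside $K$ during $[9,3x]$, and $Z_4>x$ during $[2x,3x]$. Lemma \ref{lem:lower} with $u_0=9$ gives $\PP(Z_4(\infty)>x)\ge cx\cdot x^{-p-1}$. This also shows that the moment of order $p$ is infinite.
\end{proof}

\section{Power tails on an open set of data}
\label{sec:open}

For $d=5$ and $\eps\ge0$, let
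\begin{equation}
\label{eq:data5}
\mu^0=\begin{pmatrix}-1\\-1\\-1\\0\\0\end{pmatrix},\qquad
R^\eps=\begin{pmatrix}
1&2&0&-\eps&0\\
0&1&2&4\eps&0\\
2&0&1&-3\eps&0\\
-1&2&0&1&-1\\
0&-4&1&2&1
\end{pmatrix}.
\end{equation}
For $d>5$, extend $R^\eps$ by an identity block and $\mu^0$ by entries $-1$. We then omit the coordinates $6,\dots,d$ from displayed vectors when they are zero. The matrix $R^0$ is block triangular, and its diagonal blocks are $\cP$ matrices. So all matrices near $R^0$ are $\cP$ matrices. We call $(\mu^0,R^0)$ the \emph{base data}.

\begin{theorem}
\label{thm:open}
Let $d\ge5$. For every sufficiently small $\eps>0$ there is a neighborhood of $(\mu^0,R^\eps)$ on which the following holds for every nonsingular $\Sigma$. The SRBM is positive recurrent, and
\[
\lim_{x\to\infty}\frac{\log\PP(|Z(\infty)|>x)}{\log x}=-p,\qquad p=\frac{\log|\lambda_2|}{\log\lambda_1}-2\in(0,\infty).
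\]
Here $\lambda_1>1$ and $\lambda_2<-\lambda_1^2$ are the two nonzero eigenvalues of the matrix $M$ in (\ref{eq:M}), whose entries are rational functions of $(\mu,R)$. At $(\mu^0,R^\eps)$ we have $\lambda_1=1+2\eps+o(\eps)$ and $\lambda_2=-2+o(1)$ as $\eps\to0$.
\end{theorem}

For the base data, the first three coordinates run around a closed orbit and drive the last two. The driven pair has two periodic responses, one repelling and one attracting. The entries of order $\eps$ make the orbit grow under the first response and shrink under the second. We establish this in a series of four lemmas and prove the theorem at the end of the section.

\subsection{Fluid paths for the base data}

Put
\[
w(z)=z_1+z_2+z_3,\qquad \xi(g)=\big(\tfrac12,\tfrac12,0,g,\tfrac12\big),\qquad F(g)=(1-2g)^++(g-2)^+ .
\]

\begin{lemma}
\label{lem:base}
For the base data, the following hold.

\noindent{\rm (a)} Every fluid path reaches in finite time either the origin or a positive multiple of $\xi(0)$ or $\xi(1/3)$.

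\noindent{\rm (b)} The fluid path from $\xi(g)$ is unique and is at $\xi(F(g))$ at time $3$. If $g\in[0,1]$ and $g\ne1/3$, it reaches $\xi(0)$.

\noindent{\rm (c)} A fluid path starting sufficiently near $\xi(0)$ meets the ray through $\xi(0)$ at a time that tends to $6$ as the starting point tends to $\xi(0)$.
\end{lemma}

\begin{proof}
The coordinates $6,\dots,d$ decrease to zero and stay there. The first three coordinates solve a problem of their own, in which $\dot z_j=-1+\dot y_j+2\dot y_{j+1}$, with indices taken modulo $3$. They decrease together until one of them vanishes. As long as they are not all zero, this problem is locally triangular, and so has a unique solution. That solution passes cyclically through three \emph{stages}. In stage $j$ we have $z_j=0$ and $\dot y_j=1$, while $z_{j+1}$ decreases and $z_{j-1}$ increases at unit rate. Stage $j+1$ begins when $z_{j+1}$ reaches zero. Thus $w$ keeps a constant value $L$, and each full stage lasts a time $L$. Since $w$ never increases, if $L=0$ the three coordinates stay at zero, with $\dot y_1=\dot y_2=\dot y_3=1/3$.

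The pair $(z_4,z_5)$ is therefore reflected along $(1,2)$ and $(-1,1)$, with drift $(-1,0)$, $(2,-4)$ and $(0,1)$ in stages $1$, $2$ and $3$. If $L=0$ its drift is $(1/3,-1)$. Recall that $\dot z_i=0$ almost everywhere on $\{z_i=0\}$. In stages $1$ and $3$ this forces $\dot y_5=0$, so $z_4$ is a one-dimensional reflection. In stage $2$, and when $L=0$, it forces $\dot y_4=0$ while $z_5>0$. So $z_5$ decreases until it reaches zero and then stays there. From that time on, $\dot z_4=-2+3\dot y_4$ in stage $2$, and $\dot z_4=-2/3+3\dot y_4$ if $L=0$. In the case $L=0$ the path thus reaches the origin.

If $L>0$, scale so that $L=1$. Let $(g,f)$ be the value of $(z_4,z_5)$ at the start of stage $1$. The three stages act as follows.
\begin{itemize}
\item Stage $1$ leads to $(g_1,f_1)=((g-1)^+,\,f+2(1-g)^+)$, with $\Delta y_4=(1-g)^+$.
\item Stage $2$ leads to $(g_1+2,\,f_1-4)$ if $f_1\ge4$. Otherwise it leads to $((g_1+f_1-2)^+,\,0)$, with $\Delta y_4=(2-g_1-f_1)^+/3$.
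\item Stage $3$ adds $(0,1)$, with $\Delta y_4=0$.
\end{itemize}
If $f_1\ge4$, the next cycle starts with $g\ge2$, and its value of $f_1$ is smaller by $3$. So eventually $f_1<4$, and the next cycle starts with $f=1$. When $f=1$ we have $f_1\le3$, and one cycle maps $(g,1)$ to $(F(g),1)$. In the middle of the stage $3$ that ends at $(g,1)$, the state is $\xi(g)$.

Every orbit of $F$ enters $[0,1]$ and stays there. On $[0,1/2]$ we have $F(g)-1/3=-2(g-1/3)$, and $F=0$ on $[1/2,2]$. So an orbit in $[0,1]$ either is constant at $1/3$ or reaches $0$. This proves (a) and (b).

For (c), $L$ is near $1$, and the first full cycle starts with $(g,f)/L$ near $(0,1)$. The second starts with $f/L=1$ and $g/L$ near $1$, where $F$ vanishes. So the path is at $L\xi(0)$ in the middle of the following stage $3$.
\end{proof}

The formulas in the proof give the following totals for the path from $\xi(0)$ over the time interval $[0,6]$:
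\begin{equation}
\label{eq:totals}
\Delta y_4=1\text{ in stage }1,\qquad\Delta y_4=1/3\text{ in stage }2,\qquad\Delta y_4=0\text{ in stage }3 .
\end{equation}

\subsection{The repelling cycle and its return map}

The base path from $\xi(1/3)$ consists of the six linear legs in Table \ref{tab:legs}. On leg $i$, the coordinates in $I_i$ are zero and their regulators grow at positive rates. The other coordinates are positive inside the leg. The leg ends when the linear form $\ell_i$ vanishes. For $d>5$, the indices $6,\dots,d$ are added to every $I_i$.

\begin{table}[ht]
\caption{The base fluid path from $\xi(1/3)$}
\label{tab:legs}
\begin{center}
\begin{tabular}{cccccc}
$i$&$I_i$&velocity $v_i$&$\ell_i(z)$&duration&end point\\ \hline
1&$\{3\}$&$(-1,1,0,0,1)$&$z_1$&$1/2$&$(0,1,0,1/3,1)$\\
2&$\{1\}$&$(0,-1,1,-1,0)$&$z_4$&$1/3$&$(0,2/3,1/3,0,1)$\\
3&$\{1,4\}$&$(0,-1,1,0,2)$&$z_2$&$2/3$&$(0,0,1,0,7/3)$\\
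4&$\{2\}$&$(1,0,-1,2,-4)$&$z_5$&$7/12$&$(7/12,0,5/12,7/6,0)$\\
5&$\{2,5\}$&$(1,0,-1,-2,0)$&$z_3$&$5/12$&$(1,0,0,1/3,0)$\\
6&$\{3\}$&$(-1,1,0,0,1)$&$z_1-z_2$&$1/2$&$\xi(1/3)$
\end{tabular}
\end{center}
\end{table}

Now let $(\mu,R)$ be near the base data. Let $P_i$ be the projection onto $\{z;\ z_j=0\text{ for }j\in I_i\}$ along the columns of $R$ indexed by $I_i$. Define
\begin{equation}
\label{eq:M}
v_i=P_i\mu,\qquad A_iz=z-\frac{\ell_i(z)}{\ell_i(v_i)}\,v_i,\qquad M=A_6A_5A_4A_3A_2A_1P_1 .
\end{equation}
The map $A_i$ moves a point along leg $i$ to its end, which takes time $-\ell_i(z)/\ell_i(v_i)$. Let $t(z)$ be the sum of the six durations that occur in computing $Mz$. It is a linear function of $z$.

At the end of leg $5$ only $z_1$ and $z_4$ can be nonzero, so $M$ has rank at most $2$. For the base data, $M\xi(g)=\xi(1-2g)$ for $g$ near $1/3$. Hence $M\xi(1/3)=\xi(1/3)$ and $Me_4=-2e_4$. For nearby data we can therefore write
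\begin{equation}
\label{eq:spec}
Mz=\lambda_1\,x(z)\,z^*+\lambda_2\,D(z)\,e^* .
\end{equation}
Here $z^*$ and $e^*$ are eigenvectors with $w(z^*)=1$ and $|e^*|=1$. The linear forms $x$ and $D$ satisfy $x(z^*)=D(e^*)=1$ and $x(e^*)=D(z^*)=0$. All these objects depend continuously on the data. For the base data, $(\lambda_1,\lambda_2,z^*,e^*)=(1,-2,\xi(1/3),e_4)$.

\begin{lemma}
\label{lem:turn}
There are $\delta_0,C>0$ such that the following hold for all $(\mu,R)$ sufficiently near the base data. Let $Z(0)=z$, let $x=x(z)>0$, and suppose $|z/x-z^*|\le\delta_0$. Put $N=\sup_{u\le t(z)}|B(u)|$.

\noindent{\rm (a)} We have $x\le t(z)\le4x$. If $N\le\delta_0x$, then $|Z(t(z))-Mz|\le CN$, and $|Z(u)|\ge x/C$ for $u\le t(z)$.

\noindent{\rm (b)} If $x\to\infty$ and $z/x\to z^*$, then $x^{-1/2}(Z(t(z))-Mz)$ converges in law to a centered Gaussian vector $\Gamma$, and $D(\Gamma)$ has positive variance.
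\end{lemma}

\begin{proof}
Scale so that $x=1$. The base path from $\xi(1/3)$ is unique. By the compactness argument of Lemma \ref{lem:compact}, every solution with nearby data, nearby starting point and small noise stays uniformly close to it for time at most $4$. In particular $w$ stays close to $1$.

We can therefore cut $[0,4]$ into finitely many fixed intervals, on each of which the coordinates that can vanish lie in one of the sets
\[
J=\{1,3\},\quad\{1,4\},\quad\{1,2,4\},\quad\{2,5\},\quad\{2,3,5\},
\]
with $6,\dots,d$ added. Each submatrix $R^0_{JJ}$ is triangular with unit diagonal, up to a reordering. So for nearby data the nonnegative matrix with entries $1(j\ne k)|R_{jk}|/R_{jj}$, $j,k\in J$, has spectral radius less than $1/2$. The contraction argument of Harrison and Reiman \cite{HR} applies on each interval. It shows that two such solutions differ by at most $C$ times the difference of their starting points and noises, in the supremum norm. We call this the Lipschitz estimate. It includes uniqueness.

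Consider the fluid path from $z$. Its coordinates in $I_1$ reach zero after a short time, and it is then at $P_1z+uv_1$ at time $u$. The regulator rates on each leg are positive. At each of the first five changes of leg, exactly one new coordinate reaches zero, at nonzero speed. The coordinates released there have positive velocity on the next leg. These strict conditions hold for the base data by Table \ref{tab:legs}, so they persist nearby. Hence following the six legs gives a solution, which by uniqueness is the fluid path. It is at $Mz$ at time $t(z)$, and $t(z)$ is close to $3$. The Lipschitz estimate now gives (a).

Part (b) is a directional derivative of the reflection map, in the spirit of \cite{MR}; we give a direct argument. After scaling, the starting point is $z/x$ and the noise is $x^{-1/2}b$, where $b=x^{-1/2}B(x\,\cdot)$ has the law of $B$. Let $0=t_0<t_1<\dots<t_6$ be the ends of the legs of the fluid path from $z^*$.

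Suppose first that $b$ is a fixed smooth function that is constant near each $t_i$. For large $x$ the regulator rates remain positive, and all changes of leg occur where $b$ is constant. So the solution follows the same six legs, and on leg $i$ it receives the extra displacement $x^{-1/2}P_i(b(t_i)-b(t_{i-1}))$. The durations and end points of the legs are linear in the starting point and these displacements. Hence the state at time $t(z/x)$ is exactly $Mz/x+x^{-1/2}\Gamma(b)$, where
\[
\Gamma(b)=\sum_{i=1}^6L_i\big(b(t_i)-b(t_{i-1})\big).
\]
The matrices $L_i$ depend only on $(\mu,R)$, and $L_6=P_6$.

Such functions $b$ are dense among continuous functions vanishing at $0$. By the Lipschitz estimate, $x^{1/2}$ times the deviation from $Mz/x$ converges to $\Gamma(b)$ for every continuous $b$. This proves convergence in law to $\Gamma=\Gamma(B)$. Finally, $D(L_6e_4)=D(e_4)$ is close to $1$. Since $\Sigma$ is nonsingular and $B$ has independent increments, $D(\Gamma)$ has positive variance.
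\end{proof}

For $\delta\le\delta_0$, define the cone
\[
\cU=\{z\in\RR^d_+\setminus\{0\};\ |z-x(z)z^*|\le\delta\,x(z)\}.
\]
By (\ref{eq:spec}) there is a constant $C_1$, independent of $\delta$ and of the data near the base data, such that $|\lambda_2D(z)|\le C_1\delta\,\lambda_1x(z)$ on $\cU$. We fix $\delta$ so that $C_1\delta\le1/6$.

\subsection{The attracting cone}

\begin{lemma}
\label{lem:global}
There is a relatively open cone $\cA\subset\RR^d_+$ around $\xi(0)$, on which $w(z)$ is comparable to $|z|$, such that the following holds. For every sufficiently small $\eps>0$ there are $T,\delta_1>0$ and a neighborhood of $(\mu^0,R^\eps)$ on which $1<\lambda_1^2<|\lambda_2|$. For data in this neighborhood, consider any solution that starts at $z\ne0$ and has $|b|\le\delta_1|z|$ on $[0,T|z|]$. By time $T|z|$,

\noindent{\rm (a)} it visits $\cU\cup\cA\cup\{z';\ |z'|<|z|/2\}$;

\noindent{\rm (b)} it visits $\cA$, if $x(z)>0$ and $z/x(z)$ is within $\delta_1$ of $z^*+ge^*$ for some $g$ with $\delta/2\le|g|\le C_1\delta$;

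\noindent{\rm (c)} it visits $\{z'\in\cA;\ w(z')<(1-\eps/2)w(z)\}$, if $z\in\cA$.

\noindent Moreover, $\lambda_1=1+2\eps+o(\eps)$ at $(\mu^0,R^\eps)$.
\end{lemma}

\begin{proof}
We start with the effect of $\eps$ on $w$. Consider a fluid path for $(\mu^0,R^\eps)$ while $w>0$. By (\ref{eq:osc}), $\dot y$ is bounded uniformly for small $\eps$. Two of the first three coordinates cannot vanish together on a set of times of positive measure. Indeed, $z_j=z_{j+1}=0$ would give $\dot y_{j+1}=1+O(\eps)$ and then $\dot z_j\ge1-O(\eps)$. If none of the three vanishes, then $\dot w=-3$. Put $(q_1,q_2,q_3)=(-1,4,-3)$, and note that these numbers sum to zero. If only $z_j$ vanishes, then $\dot y_j=1-\eps q_j\dot y_4$, and so
\begin{equation}
\label{eq:wdot}
\dot w=-3+3\dot y_j=-3\eps q_j\,\dot y_4 .
\end{equation}

On the fluid path from $z^*$, the regulator $y_4$ grows only on leg $3$. There $j=1$, and the growth is $2/3+o(1)$. Hence $\lambda_1=1+2\eps+o(\eps)$. Since $\lambda_2\to-2$, we have $1<\lambda_1^2<|\lambda_2|$ for small $\eps$, and this persists for nearby data.

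Next let $\eps_n\downarrow0$ and $u_n\to6$. Take fluid paths for $(\mu^0,R^{\eps_n})$ whose starting points have $w=1$ and tend to $\xi(0)$. The paths and their regulators converge locally uniformly to those of the base path from $\xi(0)$. On a compact interval inside a stage $j$ of the base path, the other two of the first three coordinates are positive for large $n$. So $\dot w\le-3\eps_nq_j\dot y_4$ there, whether or not $z_j=0$. At almost all other times $\dot w\le C\eps_n$. By (\ref{eq:totals}), the values of $w$ at the times $u_n$ satisfy
\[
\limsup_{n\to\infty}\frac{w-1}{\eps_n}\le3\cdot1-12\cdot\frac13=-1 .
\]
Consequently there is $\gamma_0>0$ such that
\begin{equation}
\label{eq:shrink}
w(z(u))<1-\eps/2
\end{equation}
for every $(\mu^0,R^\eps)$-fluid path with $0<\eps\le\gamma_0$, $w(z(0))=1$ and $|z(0)-\xi(0)|\le\gamma_0$, and every $u$ with $|u-6|\le\gamma_0$.

Let $\cA=\{z;\ w(z)>0,\ |z/w(z)-\xi(0)|<\gamma\}$, and let $K$ be the closure of $\cA\cap\{w=1\}$. By Lemma \ref{lem:base}(c) we can choose $\gamma\le\gamma_0$ so that every base fluid path from $K$ lies in $\cA$ at some time $u$ with $|u-6|<\gamma_0$. By Lemma \ref{lem:compact}, the same is true for $(\mu^0,R^\eps)$ when $\eps$ is small. At such a time (\ref{eq:shrink}) holds. A second application of Lemma \ref{lem:compact}, now at the data $(\mu^0,R^\eps)$, together with scaling, proves (c).

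For (a), note that $\cU$ contains a fixed relatively open cone around $\xi(1/3)$ for all data near the base data. Apply Lemma \ref{lem:compact} at the base data, with $K=\{|z|=1\}$, using Lemma \ref{lem:base}(a). For (b), apply it with $K=\{\xi(1/3+g);\ \delta/2\le|g|\le C_1\delta\}$, using Lemma \ref{lem:base}(b) and the continuity of $z^*$ and $e^*$ in the data. Both conclusions hold on a neighborhood of the base data, and this neighborhood contains $(\mu^0,R^\eps)$ for small $\eps$.
\end{proof}

\subsection{Number of turns along the cycle}

From now on we fix $(\mu,R)$ as in Lemma \ref{lem:global}, and a nonsingular $\Sigma$. Constants may depend on them. Put
\[
a=\frac{\log|\lambda_2|}{\log\lambda_1}>2,\qquad\rho=\frac{\lambda_2}{\sqrt{\lambda_1}},\qquad\text{so that}\quad|\rho|=\lambda_1^{a-1/2}.
\]

Start the SRBM at $z^0\in\cU$ and let $T_0=0$. As long as $z^j\in\cU$, define $T_{j+1}=T_j+t(z^j)$ and $z^{j+1}=Z(T_{j+1})$. We call $[T_j,T_{j+1}]$ the $j$th \emph{turn}. Write $x_j=x(z^j)$ and $D_j=D(z^j)$, and let $N_j$ be the maximum of $|B(u)-B(T_j)|$ over the turn. Given the past, $N_j>r$ has probability at most $Ce^{-cr^2/x_j}$. The turn is \emph{calm} if $N_j\le x_j^{0.6}$. Let
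\[
E_n=\{z^0,\dots,z^n\in\cU\text{ and the turns }0,\dots,n-1\text{ are calm}\}.
\]
For a calm turn with $x_j$ large, Lemma \ref{lem:turn}(a) and (\ref{eq:spec}) give
\begin{equation}
\label{eq:rec}
\begin{gathered}
x_{j+1}=\lambda_1x_j+O(N_j),\qquad D_{j+1}=\lambda_2D_j+O(N_j),\\
z^{j+1}=x_{j+1}z^*+D_{j+1}e^*+O(N_j).
\end{gathered}
\end{equation}
The relative errors $x_j^{-0.4}$ are summable along a geometric sequence. So if $x_0$ is large and the first $j$ turns are calm, then
\begin{equation}
\label{eq:size}
\tfrac12\lambda_1^jx_0\le x_j\le2\lambda_1^jx_0,\qquad T_j\le C\lambda_1^jx_0 .
\end{equation}
Finally, let $\cQ=\{z\in\cU;\ |z-x(z)z^*|<\sqrt{x(z)}\}$.

\begin{lemma}
\label{lem:turns}
For every $\eta>0$ and every sufficiently large $x_*$ there are $c,C>0$ such that, for all $n\ge1$,
\begin{align}
\PP_z(E_n)&\le C\sqrt{x(z)}\;\lambda_1^{-(a-1-\eta)n}&&\text{if }z\in\cU\text{ and }x(z)\ge x_*,\label{eq:Eup}\\
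\PP_z(E_n)&\ge c\,\lambda_1^{-(a-1+\eta)n}&&\text{if }z\in\cQ\text{ and }x_*\le x(z)\le2x_*.\label{eq:Elow}
\end{align}
\end{lemma}

\begin{proof}
We group the turns into blocks of a fixed length $k\ge2$. Put $\zeta_j=D_j/\sqrt{x_j}$. Suppose that $x_0\to\infty$, $z^0/x_0\to z^*$ and $\zeta_0$ converges to a finite limit. Then $\PP(E_k)\to1$, and $z^j/x_j\to z^*$ in probability for $j\le k$. By Lemma \ref{lem:turn}(b) and the Markov property, the vectors $x_j^{-1/2}(z^{j+1}-Mz^j)$, $j<k$, converge jointly in law to independent copies $\Gamma_j$ of $\Gamma$. In the limit,
\begin{equation}
\label{eq:gauss}
\zeta_{j+1}=\rho\,\zeta_j+\lambda_1^{-1/2}D(\Gamma_j).
\end{equation}
Thus the limit of $\rho^{-j}\zeta_j$ is normal with mean $\zeta_0$. For $j\ge1$ its variance lies between two positive constants that do not depend on $j$.

\emph{Upper bound.} Let $\phi(z)=(1+|D(z)|/\sqrt{x(z)})^{-1}$. Let $\cU'$ be the set of $z\in\cU$ with $|z-x(z)z^*-D(z)e^*|\le Cx(z)^{0.6}$, where $C$ is so large that, by (\ref{eq:rec}), $z^1,\dots,z^n\in\cU'$ on $E_n$. We claim that
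\begin{equation}
\label{eq:block}
\EE_z\big[\phi(z^k);E_k\big]\le C_2k|\rho|^{-k}\phi(z)
\end{equation}
for all $z\in\cU'$ with $x(z)$ large enough in terms of $k$. Here $C_2$ does not depend on $k$.

By (\ref{eq:rec}) there is $\gamma_k>0$ with the following property. If $E_k$ occurs and $N_0,\dots,N_{k-1}\le\gamma_k|D_0|$, then $|D_k|\ge|\lambda_2|^k|D_0|/2$. By (\ref{eq:size}) we then have $\phi(z^k)\le3|\rho|^{-k}/|\zeta_0|$. The remaining part of $E_k$ has probability at most $C_k\exp(-c_k\zeta_0^2)$. This proves (\ref{eq:block}) when $|\zeta_0|$ exceeds a constant depending on $k$.

For bounded $\zeta_0$ we have $z/x(z)\to z^*$ as $x(z)\to\infty$ in $\cU'$. By a subsequence argument it suffices to check (\ref{eq:block}), with half the constant, for the limit (\ref{eq:gauss}). Write $X=\rho^{-k}\zeta_k$. Its density on $[-1,1]$ is at most $C/(1+|\zeta_0|)$, and $\EE[|X|^{-1};|X|>1]\le C/(1+|\zeta_0|)$. Since $\int_{-1}^1(1+|\rho|^k|v|)^{-1}dv\le Ck|\rho|^{-k}$, we get
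\[
\EE\,(1+|\rho|^k|X|)^{-1}\le Ck|\rho|^{-k}/(1+|\zeta_0|).
\]
This proves the claim.

Now let $n=1+jk$, and apply (\ref{eq:block}) to the $j$ blocks that follow the first turn. On $E_n$ we have $|D_n|\le Cx_n$, so $\phi(z^n)\ge c(\lambda_1^nx_0)^{-1/2}$. Therefore
\[
\PP_z(E_n)\le C(\lambda_1^nx_0)^{1/2}\big(C_2k|\rho|^{-k}\big)^j .
\]
Choose $k$ with $(C_2k)^{1/k}\le\lambda_1^\eta$. Since $\lambda_1^{1/2}/|\rho|=\lambda_1^{-(a-1)}$, this gives (\ref{eq:Eup}) for these $n$. The other $n$ follow because the events $E_n$ decrease.

\emph{Lower bound.} On $\cQ$ the number $\zeta_0$ is bounded, and $z/x(z)\to z^*$ as $x(z)\to\infty$. By (\ref{eq:spec}), $z^k\in\cQ$ if both $|\zeta_{k-1}|$ and $x_{k-1}^{-1/2}|z^k-Mz^{k-1}|$ are less than a small constant. In the limit these two events are independent. The first has probability at least $c|\rho|^{-k}$, and the second has a fixed positive probability. Hence
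\begin{equation}
\label{eq:blocklow}
\PP_z(E_k,\ z^k\in\cQ)\ge c_3|\rho|^{-k}
\end{equation}
for all $z\in\cQ$ with $x(z)$ large enough in terms of $k$, where $c_3$ does not depend on $k$. So for a multiple $m$ of $k$, the event $E_m\cap\{z^m\in\cQ\}$ has probability at least $(c_3^{1/k}|\rho|^{-1})^m$.

After turn $m$ we stop steering. Fix $0<\eta'<0.1$. If $x_*$ is large, then with conditional probability at least $1/2$ every later turn satisfies $N_j\le x_j^{1/2+\eta'}$. In that case (\ref{eq:rec}), (\ref{eq:size}) and $\lambda_1^{0.6}<|\lambda_2|$ give
\[
|D_j|\le C|\lambda_2|^{j-m}x_m^{1/2+\eta'},\qquad\text{hence}\qquad
\frac{|D_j|}{x_j}\le C\lambda_1^{(a-1)(j-m)-(1/2-\eta')m}.
\]
By the last relation in (\ref{eq:rec}), the points $z^j$ stay in $\cU$ while this bound is small. So $E_n$ occurs if $(a-1)(n-m)\le(1/2-\eta')m-C$. This holds for a multiple $m$ of $k$ with
\[
m=\frac{a-1}{a-1/2-\eta'}\,n+O(1).
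\]
Thus $\PP_z(E_n)\ge\frac12c_3^{m/k}\lambda_1^{-(a-1/2)m}$. Taking $k$ large and $\eta'$ small gives (\ref{eq:Elow}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
We first verify (\ref{eq:crit}). Fix a small $\eta>0$, let $t$ be large, and let $|Z(0)|\le t^\eta$. Put $h=t^{\eta^2/2}$. Suppose that $G_t$ occurs and that $|Z|>h$ throughout $[t^\eta,t]$.

Consider a subinterval of $[t^\eta,t]$ that starts at a state of norm $r>h$ and has length $O(r)$. The noise on it is $O(\sqrt r\log t)=o(r^{0.6})$. So Lemma \ref{lem:global} applies on all such intervals, and all turns inside $[t^\eta,t]$ are calm. Also $|Z(u)|\le Cu$ on $[t^\eta,t]$ by (\ref{eq:growth}).

Suppose that $Z(u)\in\cA$. Repeated use of Lemma \ref{lem:global}(c) shrinks $w$ geometrically, and brings $|Z|$ below $h$ within a further time $Cu$. Hence there is $c_4>0$ such that $Z$ does not visit $\cA$ during $[t^\eta,c_4t]$.

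Now apply Lemma \ref{lem:global}(a) repeatedly from time $t^\eta$. Until $\cU$ is visited, each application halves the norm. So the first time $\sigma\ge t^\eta$ at which $Z\in\cU$ satisfies $\sigma\le Ct^\eta$, and $ch\le x(Z(\sigma))\le Ct^\eta$.

Start the turns at time $\sigma$. Let $n$ be the largest integer with $\lambda_1^n\le c_5t^{1-\eta}$, where $c_5$ is small. Suppose that $z^j\notin\cU$ for a first index $j\le n$. By (\ref{eq:rec}) and the choice of $C_1$,
\[
z^j/x_j=z^*+ge^*+o(1),\qquad g=\frac{\lambda_2D_{j-1}}{\lambda_1x_{j-1}},\qquad\delta/2\le|g|\le C_1\delta .
\]
By Lemma \ref{lem:global}(b) and (\ref{eq:size}), the process then visits $\cA$ by time $C\lambda_1^nt^\eta<c_4t$. We have excluded this, so $E_n$ occurs after $\sigma$. By the strong Markov property and (\ref{eq:Eup}), the probability in (\ref{eq:crit}) is at most
\[
\PP(G_t^c)+Ct^{\eta/2}\,t^{-(1-\eta)(a-1-\eta)} .
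\]
Since $\eta$ is arbitrary and $a>2$, Lemma \ref{lem:upper} gives positive recurrence and finite moments of all orders less than $a-2=p$. Hence $\PP(|Z(\infty)|>x)\le x^{-p+o(1)}$.

For the lower bound, take $x_*$ large and let $K=\{z\in\RR^d_+;\ |z-\frac32x_*z^*|\le1\}$. Then (\ref{eq:Elow}) applies to every $z\in K$. On $E_n$, Lemma \ref{lem:turn}(a) and (\ref{eq:size}) show that $|Z|\ge c\lambda_1^j$ during turn $j$, and that this turn ends by time $C\lambda_1^j$. So $|Z(u)|\ge cu$ on $[0,T_n]$, and the process is outside $K$ from a fixed time $u_0$ until $T_n$. For large $n$ the last turn starts after $u_0$ and lasts at least $c\lambda_1^n$. Lemma \ref{lem:lower} gives
\[
\PP\big(|Z(\infty)|\ge c\lambda_1^n\big)\ge c\,\lambda_1^n\,\lambda_1^{-(a-1+\eta)n}=c\,\lambda_1^{-(p+\eta)n}.
\]
The tail is monotone and $\eta$ is arbitrary, so $\PP(|Z(\infty)|>x)\ge x^{-p-o(1)}$.
\end{proof}

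\section{Consequences}
\label{sec:cons}

The standard tools for stationary tails of SRBMs are the moment generating function, the large deviations principle and geometric ergodicity. Each of them fails to give a decay rate in our examples.

\begin{corollary}
For the SRBMs of Theorems \ref{thm:four} and \ref{thm:open}, the following hold.

\noindent{\rm (a)} $\EE\exp(\sum_i\theta_iZ_i(\infty))=\infty$ whenever all $\theta_i>0$.

\noindent{\rm (b)} If $Z(\infty)/u$ satisfies the large deviations upper bound as $u\to\infty$, with speed $u$ and a rate function $I\ge0$, then $\inf_{|v|\ge1}I(v)=0$.

\noindent{\rm (c)} From every starting point, the total variation distance between the laws of $Z(t)$ and $Z(\infty)$ is at least $t^{-p-o(1)}$.
\end{corollary}

\begin{proof}
Parts (a) and (b) are immediate from (\ref{eq:power}). For (c), (\ref{eq:growth}) shows that $\PP_z(|Z(t)|>Ct)$ is smaller than any power of $t$, whereas $\PP(|Z(\infty)|>Ct)=t^{-p+o(1)}$.
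\end{proof}

\begin{remark}
We have identified the exponent of the tail, but not an exact asymptotic of the kind obtained in \cite{DM11,DM13} for $d=2$. We have also not decided whether power tails occur on an open set of data when $d=4$. The exponents in Theorem \ref{thm:open} are large, so our examples with infinite mean all come from Theorem \ref{thm:four}.
\end{remark}

\appendix
\section{Proofs of Lemmas \ref{lem:upper} and \ref{lem:lower}}
\label{app}

We use one irreducibility fact. If $O\subset\RR^d_+$ is relatively open and nonempty, then $\PP_z(Z(1)\in O)>0$ for every $z$. Indeed, at some fixed time before $1$ the process is in the interior with positive probability, and from there it moves as a nondegenerate Brownian motion until it hits the boundary. By the Feller property, $\PP_z(Z(1)\in O)$ is lower semicontinuous in $z$, hence bounded below on compact sets.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
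Fix $1<q<s$, and let
\[
T=\inf\{u\ge1;\ |Z(u)|\le u^{\eta/2}\},\qquad V(z)=(1+|z|)^{q/\eta}.
\]
If $u\ge t^\eta$ then $t^{\eta^2/2}\le u^{\eta/2}$. So (\ref{eq:crit}) gives $\PP_z(T>t)\le t^{-s}$ for all large $t\ge|z|^{1/\eta}$. Hence $\EE_zT^q\le CV(z)$. Since $|Z(T)|\le T^{\eta/2}$,
\begin{equation}
\label{eq:drift}
\EE_zV(Z(T))\le C\,\EE_zT^{q/2}\le C\,V(z)^{1/2}\le\tfrac12V(z)+C_0 .
\end{equation}
By (\ref{eq:osc}) and the Burkholder--Davis--Gundy inequality,
\begin{equation}
\label{eq:cost}
\EE_z\int_0^T|Z(u)|^{q-1}du\le C\,\EE_z\Big(|z|^q+T^q+\sup_{u\le T}|B(u)|^q\Big)\le CV(z).
\end{equation}

Iterate $T$ by the strong Markov property to obtain stopping times $S_n\ge n$. By (\ref{eq:drift}), $\EE_zV(Z(S_n))$ is bounded in $n$. Summing (\ref{eq:cost}) gives
\[
\sup_{n\ge1}\frac1n\,\EE_z\int_0^n|Z(u)|^{q-1}du<\infty .
\]
The mean occupation measures are therefore tight. By the Feller property any limit point is a stationary distribution, and by Fatou's lemma it has a finite moment of order $q-1$. Since the stationary distribution is unique, this holds for $Z(\infty)$ and every $q<s$.

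Outside the compact set $K=\{V\le4C_0\}$, the right side of (\ref{eq:drift}) is at most $\frac34V(z)$. Together with $\EE_zT\le CV(z)$, this bounds the mean hitting time of $K$ by $CV(z)$. From any point of $K$, the process is in a given open neighborhood of the origin at time $1$ with probability bounded below. Also $\sup_{z\in K}\EE_zV(Z(1))<\infty$ by (\ref{eq:osc}). Repeated trials give positive recurrence.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Run the stationary process. For each integer $n\ge0$ with $Z(nu_0)\in K$, let $\tau_n$ be the first time in $[(n+1)u_0,\infty)$ at which $Z\in K$. If $n<n'$ are two such integers, then $\tau_n\le n'u_0$. So the open intervals $((n+1)u_0,\tau_n)$ are disjoint, and for $L\ge u_0$,
\[
\sum_{n<N}1(Z(nu_0)\in K)\int_{(n+1)u_0}^{\tau_n\wedge(nu_0+L)}1(Z(u)\in\Lambda)\,du\le\int_0^{Nu_0+L}1(Z(u)\in\Lambda)\,du .
\]
Take expectations and divide by $N$. Letting $N\to\infty$ and then $L\to\infty$ gives the lemma with $c=\PP(Z(\infty)\in K)/u_0$. This constant is positive by the irreducibility fact above.
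\end{proof}

\end{document}
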